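\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathbf{E}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Posterior Convergence with Dependent Data and Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalizi (2009) gave conditions under which a posterior distribution concentrates on the hypotheses of least Kullback-Leibler divergence rate, allowing dependent data and a model which contains no true hypothesis. I prove this convergence theorem, and the large deviations limits which accompany it, from three estimates of a few lines each. The only tools are the Fubini-Tonelli theorem and Fatou's lemma. The theorem is incorrect as printed, as Mildner (2026) has observed, so some repair is unavoidable. The repair made here is to state the condition which the original proof uses tacitly. I show that this condition is also necessary for the large deviations limits, so that no weaker repair can restore them. Two of the original conditions turn out to be redundant, and the decay rate required of the prior is halved. The same argument gives Mildner's consistency theorem for Gibbs posteriors.
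\end{abstract}

\section{Introduction}

A Bayesian learner sees data $X_1,X_2,\ldots$ drawn from a process $P$, and turns a prior $\Pi_0$ on a space $\Theta$ of hypotheses into posteriors $\Pi_1,\Pi_2,\ldots$. Suppose that each hypothesis $\theta$ loses likelihood, relative to the truth, at an exponential rate $h(\theta)$. Must the posterior abandon every set on which $h$ stays away from its lowest value? How fast? The obstacle is that posterior probabilities are ratios of integrals, and an integral of decaying functions can decay much more slowly than any one of them.

For independent data and a correct model, the standard approach is due to Schwartz \cite{Schwartz}: bound the numerator of Bayes's rule from above and the denominator from below. Barron \cite{Barron} and Barron, Schervish and Wasserman \cite{BSW} showed that sets of exponentially small prior mass may be discarded in doing so, which leaves only a sieve to be controlled. When the model is wrong, Berk \cite{Berk} identified the Kullback-Leibler minimizers as the place where the posterior settles, and Kleijn and van der Vaart \cite{KvdV} treated infinite-dimensional models.

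Shalizi \cite{Shalizi} replaced independence by the asymptotic equipartition property. His main result, Theorem 3 of that paper, asserts under seven assumptions that $\Pi_t(A)\to0$ almost surely whenever the essential infimum of $h$ over $A$ exceeds that over $\Theta$. His Theorems 2 and 4 give exact exponential rates for the posterior density and for $\Pi_t(A)$. The development takes eleven lemmas. Related later theorems avoid the sieve by assuming more: a likelihood bound which is uniform over all the bad hypotheses \cite{Miller}, uniform convergence on the whole of $\Theta$ \cite{Tang}, or compactness of $\Theta$ \cite{SuMukherjee}.

Recently Mildner \cite[Appendix B]{Mildner} found that Shalizi's Theorems 2--6 are incorrect as stated. He noted, among other things, that the assumption of uniform convergence has two readings, and that it leaves the set $\{h=\infty\}$ uncontrolled. He also proved a consistency theorem under a different condition, as part of a theory of contraction rates built on Lorentz spaces and interpolation. I claim no priority for the defects of the printed statements. A small counterexample to the printed Theorem 3 is nevertheless included, so that the reader can confirm that its literal wording cannot be proved.

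This paper gives a short proof of Shalizi's theorem in the form which his argument addresses. His proof applies to the part of the sieve inside $A$ a condition which was assumed only for the whole sieve, and it treats the convergence as uniform even where $h=\infty$. Assumption \ref{a:local} below records what is needed for those two steps. With it, I prove convergence (Theorem \ref{t:conv}) and the exact rates (Theorem \ref{t:ldp}). Conversely, the exact rates imply the assumption (Theorem \ref{t:nec}), so the proof covers every instance in which Shalizi's Theorems 2 and 4 are both true. Theorem \ref{t:moving} deals with the other reading of uniform convergence, and with Mildner's condition. Neither needs Assumption \ref{a:local}.

The ingredients are old. Multiplying numerator and denominator by a common exponential is the usual way of proving Schwartz's theorem. Lemma \ref{l:lower} is the Fubini-Fatou argument of \cite{BSW}, also used in \cite{Shalizi}, and Lemma \ref{l:off} is a summed form of the first-moment bound in the same papers. The weaker tail condition which it yields already appears in \cite{Mildner}. My contribution is to reduce the theorem to these two facts and one pointwise inequality, and to identify the exact condition for the rates. No result from the papers just cited is used in the proofs, and the whole proof of the main theorem is in \S\ref{s:conv}.

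\section{Preliminaries and Notation}

The observations are defined on $(\Omega,\mathcal F,P)$, and ``a.s.'' refers to $P$. The prior is a non-random probability measure $\Pi_0$ on a measurable space $(\Theta,\mathcal T)$, and ``a.e.'' refers to $\Pi_0$. Sets of hypotheses are always taken from $\mathcal T$. The sample $X_1^t=(X_1,\ldots,X_t)$ has density $p$ under $P$ and $f_\theta$ under hypothesis $\theta$, with respect to a common measure. Put
\[
R_t(\theta)=\frac{f_\theta(X_1^t)}{p(X_1^t)},\qquad
Z_t(A)=\int_A R_t\,d\Pi_0,\qquad
\Pi_t(A)=\frac{Z_t(A)}{Z_t(\Theta)} .
\]
If the prior has a (finite) density $\pi_0$, the posterior has density $\pi_t=\pi_0R_t/Z_t(\Theta)$. Since $\E R_t(\theta)$ is the integral of $f_\theta$ over $\{p>0\}$, it is at most 1. Given the joint measurability assumed below, Tonelli's theorem yields
\begin{equation}\label{e:mean}
\E Z_t(A)\le\Pi_0(A).
\end{equation}
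In particular $Z_t(\Theta)$ is a.s.\ finite; Lemma \ref{l:lower} will show that it is positive for large $t$. Throughout, $\log0=-\infty$, and $x\wedge y$ is the smaller of $x$ and $y$.

\subsection{Example}\label{s:example}

The observations are binary, and under $P$ they are all 0. Let $\Theta=\{0,1,2,\ldots\}$, and fix $q\in\{0,1/4\}$. Hypothesis 0 says that the data are tosses of a fair coin. Hypothesis $n\ge1$ says that the first $n$ observations are 0, and that later ones are independent and equal to 0 with probability $q$. Thus $R_t(0)=2^{-t}$, while $R_t(n)$ is 1 for $t\le n$ and $q^{t-n}$ afterwards. Take
\[
\Pi_0(\{0\})=\tfrac12,\qquad \Pi_0(\{n\})=\tfrac14\,n2^{-n},\qquad A=\{1,2,\ldots\}.
\]
Every hypothesis in $A$ is worse than the fair coin in the long run. But $Z_t(\{0\})=2^{-t-1}$, whereas the single hypothesis $n=t$ contributes $t2^{-t-2}$ to $Z_t(A)$. Hence
\begin{equation}\label{e:bad}
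\Pi_t(A)\ge\frac{t}{t+2}\longrightarrow1 .
\end{equation}
The mechanism, a steady supply of hypotheses which fit the past and fail in the future, is that of the inconsistency example in \cite{BSW}.

\subsection{Assumptions}

Assumptions 1--7 are those of \cite{Shalizi}, with the same numbers.

\begin{assumption}\label{a:meas}
Each $R_t$ is jointly measurable in $X_1^t$ and $\theta$.
\end{assumption}

\begin{assumption}
The limit $h(\theta)=\lim_t t^{-1}\E[-\log R_t(\theta)]\in[0,\infty]$ exists for all $\theta$, and $h$ is measurable.
\end{assumption}

\begin{assumption}\label{a:aep}
For every $\theta$, $t^{-1}\log R_t(\theta)\to-h(\theta)$ a.s.
\end{assumption}

\begin{assumption}
The set $I=\{h=\infty\}$ has prior probability less than 1.
\end{assumption}

Write $h(A)=\essinf_A h$, taken under $\Pi_0$ and equal to $\infty$ for null sets. Assumption 4 says that $h(\Theta)<\infty$. Let $J(\theta)=h(\theta)-h(\Theta)$ and $J(A)=h(A)-h(\Theta)$.

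\begin{assumption}\label{a:sieve}
There are non-random sets $G_t\to\Theta$ for which
\begin{enumerate}
\item $\Pi_0(G_t^c)\le\alpha e^{-\beta t}$, with constants $\alpha>0$ and $\beta>2h(\Theta)$;
\item the limit in Assumption \ref{a:aep} is uniform on $G_t\setminus I$;
\item $h(G_t)\to h(\Theta)$.
\end{enumerate}
\end{assumption}

{\em Comment:} Part 2 has a {\em fixed} reading and a {\em moving} one. They say, respectively, that a.s.
\[
\sup_{G_k\setminus I}\left|t^{-1}\log R_t+h\right|\to0\ \text{ for each }k,
\qquad\text{or}\qquad
\sup_{G_t\setminus I}\left|t^{-1}\log R_t+h\right|\to0 .
\]
The proofs in \cite{Shalizi} use the fixed reading, and so do I unless I say otherwise.

For any set $B$ and any $\delta>0$, let
\[
\ell(B)=\limsup_{t\to\infty}t^{-1}\log Z_t(B),\qquad
\ell_\delta(B)=\max\{\ell(B)+\delta,\,-1/\delta\},
\]
and let $\tau(B,\delta)$ be the least integer $N\ge0$ such that $t^{-1}\log Z_t(B)\le\ell_\delta(B)$ for all $t>N$. Shalizi omits the floor $-1/\delta$, and leaves $\tau$ undefined when $\ell(B)=-\infty$. The floor can only lower $\tau$, so it can only weaken the assumptions.

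\begin{assumption}\label{a:time}
For each $\delta>0$, a.s., $\tau(G_t,\delta)\le t$ for all large $t$.
\end{assumption}

\begin{assumption}\label{a:subsets}
$h(A\cap G_t)\to h(A)$ whenever $\Pi_0(A)>0$.
\end{assumption}

{\em Comment:} Assumptions 5(3) and 7 follow from $\Pi_0(G_t)\to1$. Indeed $h(A\cap G_t)\ge h(A)$ always. If $c>h(A)$, then $A\cap\{h<c\}$ has positive prior mass. So does its intersection with $G_t$ for large $t$, and then $h(A\cap G_t)\le c$.

The last assumption is not among the printed ones. It concerns one set $A$ at a time.

\begin{assumption}[for the set $A$]\label{a:local}
Almost surely,
\begin{enumerate}
\item $\ell(A\cap I\cap G_k)\le-h(A)$ for every $k$;
\item for each $\delta>0$, $\tau(A\cap G_t,\delta)\le t$ for all large $t$.
\end{enumerate}
\end{assumption}

Part 1 is automatic if $\Pi_0(A\cap I)=0$, or if the convergence in Assumption \ref{a:aep} is uniform on each $G_k\cap I$ too, since the left side is then $-\infty$. Part 2 is Assumption \ref{a:time} for the sets $A\cap G_t$. In particular, when $\Pi_0(I)=0$, Assumption \ref{a:local} for $\Theta$ is just Assumption \ref{a:time}.

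Both parts are used in \cite{Shalizi}. The proof of Theorem 3 there repeats the proof of Lemma 7 with $A\cap G_t$ in place of $G_t$. This calls for part 2, and also for Lemma 6 of that paper, whose hypothesis is uniform convergence on the entire set, including its points in $I$. Shalizi himself remarks that Assumption 7 may be replaced by Assumptions 5 and 6 for the prior restricted to $A$. That variant contains part 2, but it does not follow from the printed assumptions.

\subsubsection{Verification of Assumptions for the Example}\label{s:verify}

Assumptions 1--4 are immediate, with $h(0)=\log2$ and $h(n)=\log(1/q)$. Thus $h(A)>h(\Theta)=\log2$. Since $q\le1/2$ and $\sum_{n>m}n2^{-n}=(m+2)2^{-m}$,
\[
Z_t(A)\le\tfrac14\,2^{-t}\left(\tfrac12t(t+1)+t+2\right).
\]
So every set $G$ containing 0 has $\ell(G)=\ell(\Theta)=-\log2$. As $Z_t(G)\le Z_t(\Theta)$, it follows that $\tau(G,\delta)\le\tau(\Theta,\delta)<\infty$, with or without the floor. Assumption 6 therefore holds for any sieve whose sets contain 0.

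If $q=1/4$, take $G_t=\{0,\ldots,3t\}$. Then $\Pi_0(G_t^c)=(3t+2)8^{-t}/4$, which gives 5(1) with $\beta=\log5$. The sets are finite, which gives 5(2) in the fixed reading. If $q=0$, take $G_t=\Theta$. Now $G_t\setminus I=\{0\}$, so 5(2) holds in both readings. In each case 5(3) and 7 follow from 5(1). In view of Eq.~\ref{e:bad}, {\em Assumptions 1--7 do not imply posterior convergence under either reading.}

\section{Results}

All four theorems are stated here, and proved in \S\S\ref{s:conv}--\ref{s:moving}. The prior mass of the part of $A$ outside the sieve decays at the rate
\[
b(A)=-\limsup_{t\to\infty}t^{-1}\log\Pi_0(A\setminus G_t),
\]
and Assumption 5(1) makes $b(A)\ge\beta>h(\Theta)$ for every $A$. The main result corresponds to Theorem 3 of \cite{Shalizi}.

\begin{theorem}\label{t:conv}
Suppose that Assumptions 1--5 hold, that $A$ satisfies Assumption \ref{a:local}, and that $h(A)>h(\Theta)$. Then $\Pi_t(A)\to0$ a.s. In place of Assumptions 5(1) and 5(3), it is enough that $b(A)>h(\Theta)$.
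\end{theorem}

Only the sets $A\cap G_t$ enter the proof, so the sieve may depend on $A$, as in Shalizi's variant. The three parts of the next result correspond to his Theorems 1, 2 and 4. The last of those asks for $b(A)\ge2h(A)$.

\begin{theorem}\label{t:ldp}
Suppose that Assumptions 1--4 hold.
\begin{enumerate}
\item[(a)] For each $\theta$ with $\pi_0(\theta)>0$, $\limsup_t t^{-1}\log\pi_t(\theta)\le-J(\theta)$ a.s.
\item[(b)] If also Assumption 5 holds and $\Theta$ satisfies Assumption \ref{a:local}, then for each such $\theta$
\begin{equation}\label{e:density}
t^{-1}\log\pi_t(\theta)\to-J(\theta)\quad\text{a.s.}
\end{equation}
\item[(c)] If, further, $A$ satisfies Assumption \ref{a:local} and $b(A)\ge h(A)$, then
\begin{equation}\label{e:ldp}
t^{-1}\log\Pi_t(A)\to-J(A)\quad\text{a.s.}
\end{equation}
The inequality $b(A)\ge h(A)$ holds if $h(A)\le\beta$, or if $A\subseteq G_t$ for all large $t$.
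\end{enumerate}
\end{theorem}

The third theorem is the converse.

\begin{theorem}\label{t:nec}
Suppose that Assumptions 1--5 hold. If Eq.~\ref{e:density} holds for each $\theta$ with $\pi_0(\theta)>0$, then $\Theta$ satisfies Assumption \ref{a:local}. If Eq.~\ref{e:ldp} holds as well, then so does $A$.
\end{theorem}

The fourth replaces the times $\tau$ by a single integral over the moving sieve. For $M>0$, put $W_t=R_t\,e^{t(h\wedge M)}$ and consider the condition
\begin{equation}\label{e:W}
\limsup_{t\to\infty}t^{-1}\log\int_{G_t}W_t\,d\Pi_0\le0\quad\text{a.s.}
\end{equation}

\begin{theorem}\label{t:moving}
Suppose that Assumptions 1--4 hold, and that 5(1) holds with some $\beta>h(\Theta)$.
\begin{enumerate}
\item[(a)] If Eq.~\ref{e:W} holds for some $M>h(\Theta)$, then $\Pi_t(A)\to0$ a.s.\ whenever $h(A)>h(\Theta)$. If it holds for all $M$, then Eq.~\ref{e:density} holds whenever $\pi_0(\theta)>0$, and Eq.~\ref{e:ldp} holds whenever $b(A)\ge h(A)$.
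\item[(b)] Eq.~\ref{e:W} holds for all $M$ if $\Pi_0(I)=0$ and 5(2) holds in the moving reading.
\item[(c)] Eq.~\ref{e:W} holds for a given $M$ under Mildner's condition: there are constants $a>0$, $\gamma>1$ and random $\lambda_t\ge0$ such that, a.s., $\lambda_t\to0$ and for all large $t$
\[
\Pi_0(G_t\cap\{W_t>u\})\le a\,u^{-\gamma}\quad\text{for all }u\ge e^{t\lambda_t}.
\]
\end{enumerate}
\end{theorem}

\subsection{Convergence of the Posterior Measure}\label{s:conv}

The plan is to multiply Bayes's rule above and below by $e^{ct}$, for one real number $c$ which sends the denominator to infinity and keeps the numerator bounded. Assumptions 1--3 are in force throughout.

\begin{lemma}\label{l:lower}
If $c>h(A)$, then $e^{ct}Z_t(A)\to\infty$ a.s.
\end{lemma}

\textsc{Proof:} The set $B=A\cap\{h<c\}$ has positive prior mass. For each $\theta\in B$, Assumption \ref{a:aep} gives $e^{ct}R_t(\theta)\to\infty$ a.s. By Assumption \ref{a:meas} and Fubini's theorem, almost surely this holds for a.e.\ $\theta\in B$. Apply Fatou's lemma on $B$. $\Box$

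\begin{lemma}\label{l:off}
If $c<b(A)$, then $e^{ct}Z_t(A\setminus G_{t-1})\to0$ a.s., and likewise with $G_t$ in place of $G_{t-1}$.
\end{lemma}

\textsc{Proof:} By Eq.~\ref{e:mean},
\[
\E\sum_{t\ge2}e^{ct}Z_t(A\setminus G_{t-1})\le\sum_{t\ge2}e^{ct}\,\Pi_0(A\setminus G_{t-1})<\infty .
\]
So the random series converges a.s., and its terms tend to 0. The same goes for $G_t$. $\Box$

\begin{lemma}\label{l:on}
Suppose that Assumption 5(2) holds and $A$ satisfies Assumption \ref{a:local}. If $c<h(A)$, then a.s.\ $e^{ct}Z_t(A\cap G_{t-1})\le1$ for all large $t$.
\end{lemma}

\textsc{Proof:} Choose $\delta>0$ with $c+\delta<h(A)$ and $1/\delta\ge c$, and fix $k$. Since $h\ge h(A)$ a.e.\ on $A$, uniform convergence gives $R_t\le e^{-(c+\delta)t}$ a.e.\ on $(A\cap G_k)\setminus I$ for all large $t$. Integrating, and bounding the contribution of $I$ by 8(1), we get $\ell(A\cap G_k)\le-c-\delta$. So, a.s., $\ell_\delta(A\cap G_k)\le-c$ for every $k$. By 8(2), $t>\tau(A\cap G_{t-1},\delta)$ for all large $t$, and for such $t$ the definition of $\tau$ gives $Z_t(A\cap G_{t-1})\le e^{-ct}$. $\Box$

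\medskip
\textsc{Proof of Theorem \ref{t:conv}:} Choose $c$ with $h(\Theta)<c<h(A)\wedge b(A)$, and write
\[
\Pi_t(A)=\frac{e^{ct}Z_t(A\cap G_{t-1})+e^{ct}Z_t(A\setminus G_{t-1})}{e^{ct}Z_t(\Theta)} .
\]
Almost surely the numerator is bounded, by Lemmas \ref{l:off} and \ref{l:on}, and the denominator tends to infinity, by Lemma \ref{l:lower}. $\Box$

\subsection{The Posterior Density and Large Deviations}

Exact rates come from letting $c$ vary. Taking all rational $c>h(A)$ in Lemma \ref{l:lower} gives, for any $A$,
\begin{equation}\label{e:lower}
\liminf_{t\to\infty}t^{-1}\log Z_t(A)\ge-h(A)\quad\text{a.s.}
\end{equation}
Under the hypotheses of Lemma \ref{l:on}, taking all rational $c<h(A)\wedge b(A)$ in Lemmas \ref{l:off} and \ref{l:on} gives
\begin{equation}\label{e:upper}
\limsup_{t\to\infty}t^{-1}\log Z_t(A)\le-\bigl(h(A)\wedge b(A)\bigr)\quad\text{a.s.}
\end{equation}

\textsc{Proof of Theorem \ref{t:ldp}:} We have
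\begin{equation}\label{e:bayes}
t^{-1}\log\pi_t(\theta)=t^{-1}\log\pi_0(\theta)+t^{-1}\log R_t(\theta)-t^{-1}\log Z_t(\Theta).
\end{equation}
The first term on the right tends to 0 and the second to $-h(\theta)$, so Eq.~\ref{e:lower} for $\Theta$ proves (a). When $b(A)\ge h(A)$, the bounds in Eqs.~\ref{e:lower} and \ref{e:upper} agree, and
\begin{equation}\label{e:Z}
t^{-1}\log Z_t(A)\to-h(A)\quad\text{a.s.}
\end{equation}
This applies to $\Theta$, because $b(\Theta)\ge\beta>h(\Theta)$, which proves (b). Subtracting the finite limit for $\Theta$ from the limit for $A$ proves (c). $\Box$

{\em Remark:} When $\Pi_0(I)=0$, part (b) uses only Assumptions 1--6, so it is Shalizi's Theorem 2 with nothing added. The same is true of (c) when $A\subseteq G_t$ for all large $t$, because 8(2) then says only that $\tau(A,\delta)$ is finite.

\subsection{Necessity of Assumption \ref{a:local}}

\textsc{Proof of Theorem \ref{t:nec}:} By Assumption 4, some $\theta$ has $\pi_0(\theta)>0$ and $h(\theta)<\infty$. At this $\theta$, Eqs.~\ref{e:density} and \ref{e:bayes} yield Eq.~\ref{e:Z} for $\Theta$. Adding Eq.~\ref{e:ldp} yields it for $A$. So it is enough to show that any set $A$ obeying Eq.~\ref{e:Z} satisfies Assumption \ref{a:local}.

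Part 1 holds because $Z_t$ is monotone in its set argument. For part 2, fix a rational $\delta>0$; this suffices, as $\tau$ is non-increasing in $\delta$. Put $v=\max\{\delta/2-h(A),-1/\delta\}$. Since $v>-h(A)$, there is a.s.\ an $N$ such that
\[
n^{-1}\log Z_n(A\cap G_t)\le n^{-1}\log Z_n(A)\le v\qquad\text{for all }n>N\text{ and all }t.
\]
By Eq.~\ref{e:lower}, a.s.\ $\ell(A\cap G_t)\ge-h(A\cap G_t)$ for all $t$. The right side tends to $-h(A)$, by the comment after Assumption \ref{a:subsets}. Hence $\ell_\delta(A\cap G_t)\ge v$ for large $t$; if $h(A)=\infty$, the floor alone ensures this. Therefore $\tau(A\cap G_t,\delta)\le N\le t$ for large $t$. $\Box$

\subsection{Control along the Moving Sieve}\label{s:moving}

Here only Lemma \ref{l:on} has to be replaced.

\medskip
\textsc{Proof of Theorem \ref{t:moving}:} (a) Let $c<h(A)\wedge M$, and let $\eta>0$ be the difference. Then $e^{ct}R_t\le e^{-\eta t}W_t$ a.e.\ on $A$, so Eq.~\ref{e:W} gives $e^{ct}Z_t(A\cap G_t)\to0$ a.s. Adding Lemma \ref{l:off},
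\[
e^{ct}Z_t(A)\to0\quad\text{a.s., for each }c<h(A)\wedge M\wedge b(A).
\]
For the first claim, choose such a $c$ above $h(\Theta)$ and use Lemma \ref{l:lower} for the denominator. For the second, let $M\to\infty$ through the integers. This gives Eq.~\ref{e:upper} for every $A$, and the proof of Theorem \ref{t:ldp} applies.

(b) If $\epsilon_t$ is the supremum in the moving reading, then $W_t\le e^{t\epsilon_t}$ a.e.\ on $G_t$.

(c) Almost surely, for large $t$,
\[
\int_{G_t}W_t\,d\Pi_0=\int_0^\infty\Pi_0(G_t\cap\{W_t>u\})\,du\le e^{t\lambda_t}+\frac{a}{\gamma-1}.\qquad\Box
\]

{\em Remark:} Mildner's consistency theorem \cite[\S3.1]{Mildner} is stated for Gibbs posteriors. There $R_t$ is any non-negative jointly measurable weight, and $h$ need only be bounded below. In every exponent and normalization, $t$ is replaced by a speed $s_t$ with $\sum_te^{-\delta s_t}<\infty$ for all $\delta>0$. Of Assumption \ref{a:aep} he keeps only $\liminf_t s_t^{-1}\log R_t(\theta)\ge-h(\theta)$ a.s., for a.e.\ $\theta$, which is all that Lemma \ref{l:lower} uses. None of this affects the proof of convergence.

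The one real change concerns Eq.~\ref{e:mean}. He assumes that $\Pi_0\{\theta:\E R_t(\theta)>u\}\le(K_t/u)^r$ for all $u>0$, where $r>1$ and $K_t\le e^{(\kappa+o(1))s_t}$. He also assumes $\beta/r'-\kappa>h(\Theta)$, where $r'=r/(r-1)$. Integrating the tail bound,
\[
\E Z_t(G_t^c)\le\int_0^\infty\Pi_0(G_t^c)\wedge(K_t/u)^r\,du=r'K_t\,\Pi_0(G_t^c)^{1/r'} .
\]
(For $r=\infty$ the assumption is $\E R_t\le K_t$ a.e., and the final bound is immediate with $r'=1$.) So the series in Lemma \ref{l:off}, formed with $G_t$, converges for $c<\beta/r'-\kappa$. Choosing $c$ between $h(\Theta)$ and $h(A)\wedge M\wedge(\beta/r'-\kappa)$ gives $\Pi_t(A)\to0$ a.s.\ as before, which is his theorem.

\subsection{Application of the Results to the Example}

The two cases of \S\ref{s:verify} show that neither part of Assumption \ref{a:local} can be left out of Theorem \ref{t:conv}. When $q=1/4$, the set $I$ is empty, so part 1 holds. Part 2 fails: $\ell(A\cap G_t)=-\log4$, yet $Z_{3t}(A\cap G_t)\ge2^{-3t}$ for $t\ge2$, so $\tau(A\cap G_t,1/2)\ge3t$. Assumption \ref{a:time} cannot detect this, because it compares the integral over $G_t$ only with the rate of the fair coin. When $q=0$ and $G_t=\Theta$, part 2 holds because $A\cap G_t$ does not depend on $t$. Part 1 fails, since $\ell(A)=-\log2$ and $h(A)=\infty$.

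The example also locates the threshold for the tail of the prior. Take $q=0$ and $G_t=\{0,\ldots,t\}$. Then $Z_n(A\cap G_t)=0$ for $n>t$, so $A$ satisfies Assumption \ref{a:local}, and $b(A)=\log2=h(\Theta)$. By Eq.~\ref{e:bad}, the strict inequality $b(A)>h(\Theta)$ cannot be relaxed. If the prior weights on $A$ are changed to $3^{-n}$, then $b(A)=\log3$, and Theorem \ref{t:conv} gives $\Pi_t(A)\to0$ although $b(A)<2h(\Theta)$.

\section{Discussion}

The savings over \cite{Shalizi} have three sources. First, the numerator never has to be evaluated. It need only be compared with $e^{-ct}$, and the inequality $h\ge h(A)$, valid a.e.\ on every subset of $A$, makes that comparison pointwise. This removes the passage from $L^p$ norms to the $L^\infty$ norm, and any need to track $h(A\cap G_t)$. Second, the terms outside the sieve are summed before an expectation is taken. The original argument spends half of the exponent $\beta$ on a threshold in Markov's inequality, which is the source of its factor 2. Third, $\Theta$ is treated as one more set $A$, so the density, the convergence and the large deviations need no separate estimates. Egorov's theorem plays no part.

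I have not treated Theorems 5 and 6 of \cite{Shalizi}, on prediction and on contraction rates. Mildner \cite{Mildner} discusses the failure of both, and proves rate theorems which go beyond anything here. My comparison with his work concerns only the statement of his consistency theorem. Nor do I claim that Assumption \ref{a:local} is necessary for $\Pi_t(A)\to0$ alone; Theorem \ref{t:nec} concerns the exact rates.

For applications, the lesson of the example is that checking Assumptions 1--7 is not enough. A bound on the integrated likelihood of the whole sieve shows that the bad hypotheses do not beat the good ones by an exponential factor, but does not show that they lose. One needs either Assumption \ref{a:local} for the set of interest, or a condition such as Eq.~\ref{e:W}, which measures each hypothesis against its own divergence rate.

\end{document}
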